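\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\title[The threshold for bounded sums]{The exact threshold for infinite paths with bounded and recurrent sums on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place i.i.d.\ integrable weights, taking both signs, on the vertices or the edges of $\Z^d$, $d\ge2$. We prove that an infinite self-avoiding path with bounded partial sums exists if and only if zero lies strictly between the smallest and the largest asymptotic average of the weights along paths. In that case the sums can also be made recurrent, and for integer weights they can be made to vanish periodically. The criterion extends to oriented paths and to weights in $\R^k$. For the $\pm1$ model of Booth and Meester it follows that bounded sums occur exactly on an open interval $(p_*,1-p_*)$, where $p_*$ is the threshold of $\rho$-percolation with $\rho=1/2$. In particular there is no path with bounded sums at the critical point, in any dimension.
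\end{abstract}

\maketitle

\section{Introduction}

Booth and Meester \cite{BM} put independent signs on the vertices of $\Z^2$, equal to $+1$ with probability $p$. They asked whether some infinite self-avoiding path has bounded partial sums, or partial sums that vanish infinitely often. They showed that both occur when $p$ is near $1/2$, and that bounded sums are impossible when $p$ is near $0$ or $1$. De Santis and Piccioni \cite{DP} studied real weights on the edges of $\Z^2$ that change sign with the direction of crossing. In their model there is no phase transition: a path with bounded sums exists for every law.

These existence results concern environments in which a suitable fixed path has little or no drift. In the presence of a drift three questions remain, and to our knowledge none has been answered. Is there a single transition for bounded sums? (The event is not monotone in the weights.) Where is it? What happens at the transition?

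We answer these questions for weights that do not depend on the direction of crossing. The answer holds in every dimension and for every integrable law charging both signs. It is expressed through the largest asymptotic average of the weights along paths, which is the greedy lattice path constant of Gandolfi and Kesten \cite{GK}, or the last passage constant if paths are oriented. Clearly zero must lie between the smallest and the largest average if some path has bounded sums. Theorem~\ref{main} states that the strict form of this condition is necessary and sufficient. Thus a condition at the scale of the law of large numbers decides a question about sums of order one. For related questions on trees see \cite{BP}.

The critical case rests on the following observation. A path with bounded sums contains no long run of large weights, and we show that avoiding such runs costs an amount linear in the length. Statements of this type are proved in first passage percolation by the modification method of van den Berg and Kesten \cite{BK}; see also \cite{Ja}. That method reroutes a geodesic inside a box. Rerouting is problematic here, because an optimal self-avoiding path may fill the box with many strands, and erasing a loop may destroy a large gain. We avoid it altogether. We raise weights one at a time, always on the currently optimal path, and show that this path stays pinned to the place where the first weight was raised.

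For existence we follow the scheme of \cite{DP}: good blocks percolate in an oriented fashion, and in each block a route is chosen to correct the current sum. The blocks are different, since no symmetry of the weights is available. They consist of optimal bridges, which cancel the drift, and of many small switches, which remove the remaining error.

Section 2 contains the definitions and the statements. Section 3 contains three lemmas, the second being the key to the critical case. The blocks are built in Section 4, and the proofs are completed in Section 5.

\section{Main results}

Let $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and let $O$ be the origin. We fix two conventions. All results hold for each of the four combinations.
\begin{itemize}
\item[a)] The \emph{cells} are either the vertices or the edges of $\Z^d$.
\item[b)] The \emph{paths} are either all self-avoiding nearest-neighbour paths, or only the \emph{oriented} ones, whose steps belong to $\{e_1,\dots,e_d\}$.
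\end{itemize}
For $i\ge1$, the $i$-th cell $c_i$ of a path $\gamma=(v_0,v_1,\dots)$ is $v_i$ or $\{v_{i-1},v_i\}$, according to a). We write $c\in\gamma$ if $c$ is one of these cells. Let $\Gamma_n$ be the set of paths from $O$ with $n$ steps, and $\Gamma_\infty$ the set of infinite paths from $O$.

The cells carry independent copies $X_c$ of a random vector $X\in\R^k$. Put
$$
S_n(\gamma)=\sum_{i=1}^n X_{c_i},
$$
and write $S(\gamma)$ for the total sum of a finite path. As in \cite{DP}, define
$$
M_c=\inf\Big\{C>0:\ \PP\big(\exists\gamma\in\Gamma_\infty:\ \sup_n|S_n(\gamma)|\le C\big)>0\Big\},
$$
with $\inf\emptyset=\infty$.

For real i.i.d.\ weights distributed as $Y$, let $G_n(Y)=\max_{\gamma\in\Gamma_n}S(\gamma)$. If $Y$ is bounded, $G_n(Y)/n$ converges almost surely to a constant $g(Y)$. If $Y$ is integrable, set $Y^K=(Y\wedge K)\vee(-K)$ and
$$
g(Y)=\lim_{K\to\infty}g(Y^K)\in[\E Y,\infty].
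$$
Both limits are justified in Lemma~\ref{bridges}.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{hyp}
\E|X|<\infty\quad\text{and}\quad\PP(\langle u,X\rangle>0)>0\ \text{ for every unit vector }u\in\R^k.
\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[i.] $M_c<\infty$.
\item[ii.] $g(\langle u,X\rangle)>0$ for every unit vector $u$.
\item[iii.] Almost surely some $\gamma\in\Gamma_\infty$ satisfies $\sup_n|S_n(\gamma)|<\infty$ and $\liminf_n|S_n(\gamma)|=0$.
\end{itemize}
If these hold and $X\in\Z^k$, then almost surely there are a path $\gamma\in\Gamma_\infty$ with bounded partial sums and an integer $\tau\ge1$ such that $S_{j\tau}(\gamma)=0$ for all $j$.
\end{theorem}

For $k=1$, condition ii.\ reads $-g(-X)<0<g(X)$, and the second part of \eqref{hyp} says that $X$ takes both signs. For $X\ge0$ the question is a different one, namely whether the passage time to infinity is finite; see \cite{DLW}.

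Consider now the sign model, in which $\PP(X=1)=p=1-\PP(X=-1)$, and write $g(p)$ for $g(X)$.

\begin{corollary}\label{signs}
The function $g(p)$ has a unique zero $p_*$, and $0<p_*\le1-2^{-1/d}<1/2$.
\begin{itemize}
\item[i.] If $p_*<p<1-p_*$, almost surely some path in $\Gamma_\infty$ has bounded sums that vanish periodically.
\item[ii.] If $p\in\{p_*,1-p_*\}$, almost surely every infinite path has unbounded sums.
\item[iii.] If $p\notin[p_*,1-p_*]$, almost surely $\liminf_n|S_n(\gamma)|/n>0$ for every infinite path.
\item[iv.] There is $a>0$ such that $M_c\ge a\,|\log(p-p_*)|^{1/d}$ for $p>p_*$ close to $p_*$.
\end{itemize}
\end{corollary}

At $p_*$ the largest asymptotic fraction of plus signs on a path equals $1/2$. So $p_*$ is the threshold of $\rho$-percolation \cite{MZ} for $\rho=1/2$, for the chosen class of paths. The corollary shows that bounded sums and recurrent sums both have this threshold.

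The necessity of condition ii.\ in Theorem~\ref{main} comes from the following quantitative statement.

\begin{theorem}\label{gap}
Let the weights be distributed as a real integrable $Y$. Let $b>0$ satisfy $\theta:=\PP(Y\ge2b)>0$. Given $C>0$, put $r=\lceil2C/b\rceil$ and
\begin{equation}\label{kappa}
L=d(2r+1)^d,\qquad\kappa=\frac{b}{4r^2L}\Big(\frac\theta2\Big)^L.
\end{equation}
If $g(Y)<\kappa$, then
$\PP\big(\exists\gamma\in\Gamma_n:\ \max_{j\le n}|S_j(\gamma)|\le C\big)$
decays exponentially in $n$.
\end{theorem}

We do not decide whether the sign model has paths with recurrent unbounded sums at $p=p_*$. In an exactly solvable model the threshold is explicit, and such paths do exist at the critical point.

\begin{prop}\label{geom}
Consider oriented paths and vertex weights on $\Z^2$, with $\PP(X=j-1)=(1-q)q^j$ for $j\ge0$, where $0<q<1/2$. Then $M_c<\infty$ if and only if $q>1/4$. For $q=1/4$, almost surely some $\gamma\in\Gamma_\infty$ has $S_n(\gamma)=0$ infinitely often.
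\end{prop}

\section{Preliminary lemmas}

Whenever a functional is maximized over finitely many paths, ties are broken by a fixed order on sequences of steps. We can therefore speak of \emph{the} maximizer.

We use the following concentration bound. Let $Z=\max_\gamma\Phi(\gamma)$, where $\gamma$ ranges over a fixed finite family of paths with $n$ cells. Suppose that $\Phi(\gamma)$ depends only on the weights of $\gamma$, and changes by at most $A$ when one of them changes. Then
\begin{equation}\label{conc}
\PP(Z>\E Z+t)\le\exp\Big(-\frac{t^2}{2A^2n}\Big),\qquad t>0.
\end{equation}
Indeed, let $Z_c$ be the infimum of $Z$ over the possible weights of $c$. Then $Z-Z_c\le A$, and $Z=Z_c$ unless $c$ belongs to the maximizer. Hence $\sum_c(Z-Z_c)^2\le A^2n$, which implies \eqref{conc} by \cite[Theorem 6.7]{BLM}.

Define the \emph{height} of $x\in\Z^d$ by $h(x)=x_1$ for self-avoiding paths, and by $h(x)=x_1+\dots+x_d$ for oriented paths. The height of an edge is the larger height of its endpoints. A path $(v_0,\dots,v_\ell)$, $\ell\ge1$, is a \emph{bridge} if
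$$
h(v_0)<h(v_i)\le h(v_\ell),\qquad1\le i\le\ell.
$$
Every finite oriented path is a bridge for the oriented height. The cells of a bridge have heights in $(h(v_0),h(v_\ell)]$. A concatenation of bridges is again a bridge, and in particular it is self-avoiding.

Let $\mathcal B(z,\ell)$ be the set of bridges from $O$ to $z$ with $\ell$ steps. We only consider pairs $(z,\ell)$ for which it is nonempty. For real weights distributed as $Y$, put $W_Y(z,\ell)=\max_{\gamma\in\mathcal B(z,\ell)}S(\gamma)$.

The first lemma assembles known ideas in the form we need. The convergence is due to Gandolfi and Kesten \cite{GK}, the decomposition into bridges to Hammersley and Welsh \cite{HW}, and the truncation estimate follows Chang and Zheng \cite{CZ}.

\begin{lemma}\label{bridges}
For bounded $Y$, the ratio $G_n(Y)/n$ converges to a constant $g(Y)$ almost surely and in mean. For integrable $Y$, the limit $g(Y)=\lim_Kg(Y^K)$ exists. In both cases
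\begin{equation}\label{formula}
g(Y)=\sup_{z,\ell}\frac{\E W_Y(z,\ell)}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Call the supremum $w(Y)$, and suppose first that $|Y|\le K$. Concatenate the optimal $\ell$-step bridges from $jz$ to $(j+1)z$, $j\ge0$. Their sums are i.i.d., so the strong law gives $\liminf_nG_n/n\ge w(Y)$ almost surely.

For the upper bound, take a self-avoiding $\gamma=(v_0,\dots,v_n)\in\Gamma_n$, and let $m$ be the last index at which $h$ is minimal. Each of the paths
$$
(v_m,v_{m+1},\dots,v_n),\qquad(v_m-e_1,v_m,v_{m-1},\dots,v_0)
$$
stays strictly above its initial height after its start. Together they use the cells of $\gamma$ and one more. Cut each path at its last highest vertex, cut the remainder at its last lowest vertex, and continue alternately. The resulting parts are bridges or mirror images of bridges, with strictly decreasing height spans. Each of the two paths therefore has at most $\sqrt{2n+2}$ parts.

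The \emph{skeleton} of $\gamma$ records $m$ and the lengths and endpoints of the parts. There are $e^{o(n)}$ skeletons. Let $Z$ be the maximum of $S$ over paths with a given skeleton. Maximizing each part separately and using reflection invariance, we get
$$
\E Z\le(n+1)w(Y)+K\le nw(Y)+2K.
$$
For oriented paths the same bound holds, with the endpoint as skeleton. By \eqref{conc} and a union bound,
$$
\PP\big(G_n>nw(Y)+2K+\varepsilon n\big)\le e^{o(n)}e^{-\varepsilon^2n/(8K^2)}.
$$
The Borel--Cantelli lemma and bounded convergence complete the bounded case.

Now let $Y$ be integrable. Dominated convergence for each $(z,\ell)$ gives $\liminf_Kw(Y^K)\ge w(Y)$. Let $\gamma^*$ be the maximizer in $\mathcal B(z,\ell)$ for the weights $Y^K_c$. Given the other weights, $1_{\{c\in\gamma^*\}}$ is nondecreasing in $Y_c$, whereas the negative part $(Y_c+K)^-$ is nonincreasing. They are thus negatively correlated, and
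$$
\E\sum_{c\in\gamma^*}(Y_c+K)^-\le\ell\,\E(Y+K)^-.
$$
Since $Y\ge Y^K-(Y+K)^-$, it follows that $w(Y)\ge w(Y^K)-\E(Y+K)^-$. Hence $w(Y^K)\to w(Y)$.
\end{proof}

The next lemma shows that a small penalty on runs of large weights lowers the optimum by a linear amount.

\begin{lemma}\label{runs}
Let $Y$ be bounded, let $b>0$ satisfy $\theta=\PP(Y\ge2b)>0$, and let $r\ge1$ be an integer. Define $L$ and $\kappa$ by \eqref{kappa}, and put $\eta=b/(2rL)$. Call a cell \emph{high} if its weight exceeds $b$, and \emph{low} otherwise. For $\gamma\in\Gamma_n$, let $\nu(\gamma)$ be the number of $i\in[1,n-r+1]$ such that $c_i,\dots,c_{i+r-1}$ are all high, and set
$$
\Phi(\gamma)=S(\gamma)-\eta\,\nu(\gamma).
$$
Then
$$
\E\max_{\gamma\in\Gamma_n}\Phi(\gamma)\le\E G_n(Y)-\kappa n+b.
$$
\end{lemma}

\begin{proof}
Let $\gamma^*$ be the maximizer of $\Phi$. Let $\Lambda(c)$ be the set of cells within $\ell^\infty$-distance $r$ of $c$, edges being identified with their midpoints. Then $|\Lambda(c)|\le L$. Consider the events
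\begin{align*}
A_c&=\{c\in\gamma^*\text{ and }c\text{ is low}\},\\
B_c&=\{c\in\gamma^*\text{ and all cells of }\gamma^*\text{ in }\Lambda(c)\text{ are high}\}.
\end{align*}
We claim that
\begin{equation}\label{AB}
\PP(A_c)\le(2/\theta)^L\,\PP(B_c).
\end{equation}

Let $(Y'_x)$ be an independent copy of the environment. For $I\subset\Lambda(c)$, let $Y^{[I]}$ be the environment in which $Y_x$ is replaced by $Y'_x$ for $x\in I$. For fixed $I$ it has the original law. Suppose that $A_c$ occurs and that $Y'_x\ge2b$ for all $x\in\Lambda(c)$. This has probability at least $\theta^L\PP(A_c)$. We will find $I\subset\Lambda(c)$ such that $Y^{[I]}\in B_c$. A union bound over the at most $2^L$ sets $I$ then proves \eqref{AB}.

To \emph{raise} a low cell $x\in\Lambda(c)$ is to replace $Y_x$ by $Y'_x$. The cell becomes high, and its weight increases by some $t\ge b$. If $x\in\gamma$, then $\nu(\gamma)$ increases by at most $r$, so $\Phi(\gamma)$ increases by an amount in $[t-\eta r,t]$. If $x\notin\gamma$, then $\Phi(\gamma)$ is unchanged.

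First raise $c$. Then, as long as the current maximizer has a low cell in $\Lambda(c)$, raise one such cell. This stops after at most $L$ raises in total. During the procedure we follow the margin
$$
\mathfrak m=\max_{\gamma\ni c}\Phi(\gamma)-\max_{\gamma\not\ni c}\Phi(\gamma).
$$
Initially $\mathfrak m\ge0$, because $A_c$ occurs. After $c$ is raised, $\mathfrak m\ge b-\eta r$. Suppose that $\mathfrak m>0$ just before a later raise, of a cell $x$ by an amount $t$. The current maximizer then contains both $c$ and $x$. So the first maximum increases by at least $t-\eta r$, while the second increases by at most $t$. Thus $\mathfrak m$ decreases by at most $\eta r$. By induction, after every raise
$$
\mathfrak m\ge b-L\eta r=b/2.
$$
The final maximizer therefore contains $c$. By the stopping rule it has no low cell in $\Lambda(c)$. This proves \eqref{AB}.

Let $U$ be the number of low cells of $\gamma^*$, and put $V=\nu(\gamma^*)+r-1$. We have $\sum_c1_{A_c}=U$. Also $\sum_c1_{B_c}\le V$, since on $B_c$ either $c$ begins a run of $r$ high cells of $\gamma^*$, or it is among the last $r-1$ cells. Summing \eqref{AB} gives $\E U\le(2/\theta)^L\E V$.

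Each low cell belongs to at most $r$ windows of $r$ consecutive cells, so $n\le V+rU$. Hence $n\le2r(2/\theta)^L\E V$, that is, $\eta\E V\ge\kappa n$. Finally,
$$
\E\Phi(\gamma^*)\le\E G_n(Y)-\eta\E V+\eta r\le\E G_n(Y)-\kappa n+b.
$$
\end{proof}

\begin{rem}
The geometry enters this proof only through the bound on $|\Lambda(c)|$. With a suitable $L$, Lemma~\ref{runs} holds on every infinite connected graph of bounded degree.
\end{rem}

The last lemma is deterministic and will give recurrence. It uses the Steinitz lemma \cite{GS}: vectors in $\R^k$ of norm at most $R$ and with zero sum can be ordered so that all partial sums have norm at most $kR$. By subtracting the average, we see that if the sum is $y$ instead, the bound $2kR+|y|$ can be achieved.

\begin{lemma}\label{subsums}
Let $\Delta\subset\R^k$ be bounded and symmetric, and let $H$ be the closed subgroup it generates. Let $(D_i)_{i\ge1}$ be a sequence in $\Delta$ having every point of $\Delta$ as a subsequential limit. For every $s\in H$ and every infinite $J\subset\N$ there is a set $I$ of indices such that the sums $U_j=\sum_{i\in I,\,i\le j}D_i$ are bounded and tend to $-s$ along a subsequence of $J$.
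\end{lemma}

\begin{proof}
Let $R=\sup_{\delta\in\Delta}|\delta|$, $y_0=s$ and $j_0=0$. Suppose that $y_{m-1}\in H$ and $j_{m-1}$ are defined. Finite sums of elements of $\Delta$ are dense in $H$, so there are $\delta_1,\dots,\delta_t\in\Delta$ with
$$
|y_{m-1}+\delta_1+\dots+\delta_t|<2^{-m-1}.
$$
Order them so that their partial sums have norm at most $2kR+|y_{m-1}|+1$. Choose indices $j_{m-1}<i_1<\dots<i_t$ with $\sum_l|D_{i_l}-\delta_l|<2^{-m-1}$, and put them in $I$. Set $y_m=y_{m-1}+\sum_lD_{i_l}\in H$, and choose $j_m\in J$ larger than $i_t$.

Then $|y_m|<2^{-m}$ and $U_{j_m}=y_m-s$. Moreover $|U_j-U_{j_{m-1}}|\le2kR+|y_{m-1}|+2$ for $j_{m-1}\le j\le j_m$.
\end{proof}

\section{Blocks of bridges}

In this section we assume \eqref{hyp} and condition ii.\ of Theorem~\ref{main}. Let $\mathcal X$ be the support of $X$. By \eqref{hyp}, it is not contained in an affine hyperplane.

A \emph{piece} is a finite family of bridges with the same starting point, length and final height. Its cells are all the cells of these bridges. We use translates of three kinds of pieces.

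\medskip
\noindent\emph{Drift pieces.} For every unit vector $u$, formula \eqref{formula} gives a pair $(z,\ell)$ with $\E W_{\langle u,X\rangle}(z,\ell)>0$. The corresponding piece is $\mathcal B(z,\ell)$, and it is always crossed along the maximizer of $\langle u,S\rangle$. The sum of this bridge has a mean $\mu\in\R^k$ with $\langle u,\mu\rangle>0$.

By compactness of the sphere, finitely many such pieces, with means $\mu_1,\dots,\mu_m$, satisfy $\max_j\langle u,\mu_j\rangle>0$ for all unit $u$. The convex cone generated by the $\mu_j$ is therefore $\R^k$. Fix $\alpha_1,\dots,\alpha_m\ge0$ such that
\begin{equation}\label{balance}
\sum_{j=1}^m\alpha_j\mu_j+3\,\E X=0.
\end{equation}

\medskip
\noindent\emph{Switches.} A switch consists of the bridge $\sigma$ with steps $(e_1,e_1,e_2)$ and the bridge $\sigma'$ with steps $(e_1,e_2,e_1)$. By default it is crossed along $\sigma$. To \emph{flip} it is to use $\sigma'$ instead, which adds $D=S(\sigma')-S(\sigma)$ to the sum.

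The support of $D$ is symmetric and contains $\mathcal X-\mathcal X$. Choose a finite symmetric subset $F$ of this support that spans $\R^k$. Then choose $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eps}
\min_{\delta\in F}\langle u,\delta\rangle\le-3\varepsilon\quad\text{for every unit }u.
\end{equation}
A switch has \emph{type} $\delta\in F$ if $|D-\delta|<\varepsilon$. It may have several types, or none. Put
$$
\beta=\tfrac12\min_{\delta\in F}\PP(|D-\delta|<\varepsilon)>0.
$$

If $X\in\Z^k$, let $H$ be the group generated by the support of $D$. It is finitely generated and has finite index in $\Z^k$. In this case we also require that $F$ generate $H$, and we fix a set $\mathcal R\ni0$ of representatives of $\Z^k/H$. A switch of type $\delta$ then has $D=\delta$ exactly.

\medskip
\noindent\emph{Forks.} A fork consists of the bridges with steps $(e_1,e_2)$ and $(e_1,f)$. Here $f=-e_2$ for self-avoiding paths and $f=e_1$ for oriented paths. The two endpoints are distinct and have the same height.

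\medskip
Let $N$ be a large integer. The \emph{block} based at $x$ is the following chain of pieces, where the first starts at $x$ and each of the others starts at the endpoint of its predecessor:
\begin{itemize}
\item[1.] $\lfloor\alpha_jN\rfloor$ copies of the $j$-th drift piece, for $j=1,\dots,m$;
\item[2.] $N$ \emph{ordinary} switches;
\item[3.] one \emph{spare} switch;
\item[4.] one fork.
\end{itemize}
The positions of the pieces are deterministic. Their cells occupy disjoint ranges of heights, so different pieces are independent.

A \emph{route} through the block is specified by the set of flipped switches and the branch of the fork. All routes are bridges of the same length $T=T(N)$. They end at one of two \emph{exits} $x+a_+$ and $x+a_-$, where $h(a_+)=h(a_-)>0$ and $a_+-a_-=e_2-f$.

Put $K=\varepsilon\beta N/12$. A block is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] For every $\delta\in F$, at least $\beta N$ ordinary switches have type $\delta$.
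\item[(G2)] With no switch flipped, the sum along parts 1 and 2 has norm at most $K$.
\item[(G3)] Every cell of the block has a weight of norm at most $K$.
\end{itemize}
Call $(i,j)\in\Z^2$ good if the block based at $ia_++ja_-$ is good. Let $E_N$ be the event that there is an infinite oriented path of good sites starting at $(0,0)$.

\begin{lemma}\label{perc}
$\PP(E_N)\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The probabilities of (G1) and (G2) tend to $1$, by the weak law of large numbers and \eqref{balance}. A block has $O(N)$ cells, so (G3) fails with probability at most $O(N)\PP(|X|>K)$. This tends to $0$ because $X$ is integrable.

Blocks with different values of $i+j$ use disjoint ranges of heights. Blocks $(i,j)$ and $(i',j')$ with $i+j=i'+j'$ differ by the translation $(i-i')(e_2-f)$, which preserves heights. They can therefore share cells only within corresponding pieces. The diameters of the pieces are bounded independently of $N$. Hence the field of good sites has a finite range of dependence that does not grow with $N$.

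By \cite{LSS}, a field with a fixed range of dependence and marginals tending to $1$ dominates a Bernoulli field with density tending to $1$. The probability of oriented percolation from the origin tends to $1$ with the density \cite{Du}.
\end{proof}

\begin{lemma}\label{steer}
There is $\rho<\infty$ such that the following holds for all large $N$. Given a good block, one of its exits, and $s\in\R^k$ with $|s|\le\rho$, some route $\gamma$ to that exit leaves the spare switch unflipped and satisfies $|s+S(\gamma)|\le\rho$. If $X\in\Z^k$ and $s\in\Z^k$, one can require in addition that $s+S(\gamma)\in\mathcal R$.
\end{lemma}

\begin{proof}
Put $R=1+\max_{\delta\in F}|\delta|$ and take $\rho\ge R^2/\varepsilon$. In the integer case take $\rho$ also larger than the norms of the elements of $\mathcal R$.

Start from the route $\gamma$ to the given exit with no switch flipped, and put $y=s+S(\gamma)$. Parts 3 and 4 contribute five cells, so $|y|\le\rho+6K$. If $|y|>\rho$, use \eqref{eps} to choose $\delta\in F$ with $\langle y,\delta\rangle\le-3\varepsilon|y|$, and flip an unused ordinary switch of type $\delta$. Then
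$$
|y+D|^2\le|y|^2-4\varepsilon|y|+R^2\le(|y|-\varepsilon)^2.
$$
Replace $y$ by $y+D$ and repeat. We reach $|y|\le\rho$ after at most $(\rho+6K)/\varepsilon=\rho/\varepsilon+\beta N/2$ flips.

In the integer case, $y$ now belongs to a finite set independent of $N$. It differs from its representative in $\mathcal R$ by a sum of a bounded number of elements of $F$. So a bounded number of further flips brings it to $\mathcal R$.

For large $N$ the total number of flips is less than $\beta N$. By (G1), an unused switch of the required type is available at every stage.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{gap}]
By Lemma~\ref{bridges} there is $K\ge\max\{2C,2b\}$ with $g(Y^K)<\kappa$. We have $\PP(Y^K\ge2b)=\theta$. Define $\Phi$ as in Lemma~\ref{runs} for the truncated weights, and put $Z=\max_{\Gamma_n}\Phi$. By Lemmas~\ref{bridges} and~\ref{runs}, there is $a>0$ such that $\E Z\le-an$ for all large $n$.

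Suppose that $\gamma\in\Gamma_n$ has $|S_j(\gamma)|\le C$ for all $j\le n$. Every sum of consecutive weights of $\gamma$ then has absolute value at most $2C$. In particular the truncation changes no weight of $\gamma$. Moreover $\nu(\gamma)=0$, since $r$ consecutive high cells would have a sum exceeding $rb\ge2C$. Consequently $Z\ge S(\gamma)\ge-C$. By \eqref{conc} with $A=2K+b$, this has exponentially small probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is clear that iii.\ implies i. Suppose that ii.\ fails, so that $Y=\langle u,X\rangle$ has $g(Y)\le0$ for some unit $u$. By \eqref{hyp}, Theorem~\ref{gap} applies to $Y$ for every $C$. Hence $M_c=\infty$, and i.\ implies ii.

Now assume ii. By Lemma~\ref{perc}, it suffices to prove that the remaining assertions hold almost surely on $E_N$, for each large $N$.

\medskip
\noindent\emph{Bounded sums.} On $E_N$, take the lexicographically first infinite oriented path of good sites from $(0,0)$, and number its blocks $1,2,\dots$. Starting with $s=0$, apply Lemma~\ref{steer} in each block, with $s$ the current sum and with the exit that leads to the next block. The routes are bridges, so their concatenation $\gamma$ belongs to $\Gamma_\infty$. It satisfies $|S_{jT}(\gamma)|\le\rho$ for all $j$. By (G3),
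$$
\sup_n|S_n(\gamma)|\le\rho+KT.
$$

\medskip
\noindent\emph{Integer weights.} Here we can also ensure that $S_{jT}(\gamma)\in\mathcal R$ for all $j$. Fix $x_0\in\mathcal X$, and let $Q$ be the index of $H$ in $\Z^k$. Since $\mathcal X-\mathcal X\subset H$, we have $S_n(\gamma)\in nx_0+H$. Also $Qx_0\in H$. Therefore $S_{jQT}(\gamma)\in\mathcal R\cap H=\{0\}$, and we take $\tau=QT$.

\medskip
\noindent\emph{Recurrence for general weights.} Let $\mathcal X_K$ be the support of $X$ conditioned on $|X|\le K$. Let $H_K$ be the closed group generated by $\mathcal X_K-\mathcal X_K$. For large $N$ the set $\mathcal X_K$ contains $k+1$ affinely independent points. Then $H_K$ contains a basis of $\R^k$, so $\R^k/H_K$ is compact.

Fix $x_0\in\mathcal X_K$. Almost surely all weights in good blocks lie in $\mathcal X_K$, so $S_{jT}(\gamma)\in jTx_0+H_K$. In a compact group, the multiples of any element visit every neighbourhood of zero infinitely often. As the sums are bounded, there is an infinite $J\subset\N$ along which $S_{jT}(\gamma)$ converges to some $s\in H_K$.

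Let $\mathcal G$ be the $\sigma$-algebra generated by the indicators $1_{\{|X_c|\le K\}}$ for the cells of the spare switches, and by the weights of all other cells. The ranges of heights show that a cell of a spare switch belongs to no piece of another kind, in any block. Thus the field of good sites is $\mathcal G$-measurable, and so is the selected sequence of blocks.

Given $\mathcal G$, on $E_N$, the weights in the spare switches of the selected blocks are therefore i.i.d., with the law of $X$ conditioned on $|X|\le K$. The increments $D_1,D_2,\dots$ of these switches are conditionally i.i.d. Their support $\Delta$ is bounded and symmetric, and
$$
\mathcal X_K-\mathcal X_K\subset\Delta\subset H_K.
$$
Almost surely every point of $\Delta$ is a subsequential limit of $(D_i)$.

Apply Lemma~\ref{subsums} to $s$ and $J$, and flip the spare switches of the blocks with index in $I$. The new path $\gamma'$ is still a concatenation of routes, and $S_{jT}(\gamma')=S_{jT}(\gamma)+U_j$. These sums are bounded and tend to $0$ along a subsequence. By (G3) the intermediate sums are bounded too. This proves iii.
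\end{proof}

\begin{proof}[Proof of Corollary~\ref{signs}]
For $0<p<p'<1$ we have
\begin{equation}\label{sprinkle}
\frac{1-g(p')}{1-p'}\le\frac{1-g(p)}{1-p},\qquad
\frac{1+g(p')}{p'}\le\frac{1+g(p)}{p}.
\end{equation}
For the first inequality, start with parameter $p$. Keep each minus sign independently with probability $(1-p')/(1-p)$, and change the others to plus. Then count the minus signs left on the formerly optimal path. The second inequality follows in the same way, starting with parameter $p'$ and keeping each plus sign with probability $p/p'$. By \eqref{sprinkle}, the function $g$ is continuous and nondecreasing on $(0,1)$, and strictly increasing where $g<1$.

The probability that some path in $\Gamma_n$ has at least $n/4$ plus signs is at most $(4d\,p^{1/4})^n$. So $g(p)\le-1/2$ for small $p$. On the other hand, the oriented path that always takes the best of its $d$ possible steps shows that $g(p)\ge1-2(1-p)^d$. This proves the assertions on $p_*$.

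Since $g(-X)=g(1-p)$, items i.\ and ii.\ follow from Theorem~\ref{main} and translation invariance. Item iii.\ follows from the almost sure convergence in Lemma~\ref{bridges}.

For item iv., let $p_*<p<1/2$ and $C>M_c$, noting that $M_c\ge1$. Theorem~\ref{gap}, with $b=1/2$ and $\theta=p\ge p_*$, forces $g(p)\ge\kappa\ge\exp(-AC^d)$, where $A$ does not depend on $p$ or $C$. The second inequality in \eqref{sprinkle} gives $g(p)\le(p-p_*)/p_*$. Letting $C\downarrow M_c$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{geom}]
Write $W_n=W_X((n,n),2n)$. By Johansson's theorems \cite[Theorems 1.1 and 1.2]{Jo},
$$
\frac{\E W_n}{2n}\to\lambda:=\frac{\sqrt q}{1-\sqrt q}-1,
$$
and $n^{-1/3}(W_n-2\lambda n)$ converges in law to a positive multiple of a Tracy--Widom variable, whose support is $\R$. Alternating optimal bridges with displacements $(z_1,z_2)$ and $(z_2,z_1)$ gives $\E W_{j\ell}\ge2j\,\E W_X(z,\ell)$. Hence $g(X)=\lambda$ by \eqref{formula}. Also $g(-X)\ge-\E X>0$, because $q<1/2$. Since $\lambda>0$ exactly when $q>1/4$, the first assertion follows from Theorem~\ref{main}.

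Let $q=1/4$. Then $\liminf_n\PP(W_n\ge n^{1/3})>0$. So, with positive probability, the sums of finite oriented paths from $O$ are unbounded above. This event is unaffected by changing finitely many weights, and thus has probability one. The same holds from every vertex.

Almost surely, the sums along every rightward half-line tend to $-\infty$. From any vertex we may therefore follow a path until its sum is positive, and then move right until the sum is no longer positive. The weights are integers not smaller than $-1$, so the final sum is exactly zero. Repeating this procedure gives the required path.
\end{proof}

\end{document}
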